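\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\Arr}{\mathsf{A}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\lce}{\mathsf{lce}}
\newcommand{\freq}{\mathsf{freq}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\range}{\mathsf{range}}
\newcommand{\tSA}{t_{\mathsf{SA}}}
\newcommand{\Trie}{\mathcal{T}}
\newcommand{\Coll}{\mathcal{S}}
\newcommand{\tO}{\tilde{O}}

\title{SCER-index: Succinct Suffix Trees for All\\ Substring Consistent Equivalence Relations}
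\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A substring consistent equivalence relation (SCER) is a notion of matching between strings of equal length that is inherited by their substrings.
Palindrome, parameterized and order-preserving matching are examples.
The suffix tree of a text of length $n$ under an SCER takes $O(n \lg n)$ bits, and smaller indexes have been designed for one relation at a time.
Nagashita and I asked for a general framework and conjectured that the FM-index provides one.
In this paper, we give a single index that works for every SCER, and more generally for every suffix tree with missing suffix links in the sense of Cole and Hariharan.
It adds $o(n)$ bits to a procedure that compares two encoded characters.
It supports suffix array access, its inverse and suffix tree navigation in $t = \lg^2 n \, (\lg\lg n)^{O(1)}$ comparisons and time, and counts the occurrences of a pattern of length $m$ in $O(m + t)$.
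It can be built with $n \lg^{O(1)} n$ expected comparisons and time in $o(n)$ bits.
We prove that $\Omega(\lg^2 n)$ comparisons per access are necessary even with $O(n)$ bits, and that some SCER admits no compact LF-mapping by rank and select.
For an alphabet of size $\sigma$, the applications include an order-preserving suffix tree in $n \lg \sigma + o(n \lg \sigma)$ bits and a two-dimensional suffix array in $O(n \lg \sigma)$ bits with polylogarithmic access time.
\end{abstract}

\section{Introduction}\label{sec:intro}
In generalized pattern matching, two strings match when they have the same structure, even if their characters differ.
The structure may be the equalities between characters~\cite{Baker}, their relative order~\cite{Crochemore}, the Cartesian tree~\cite{Park}, or the positions of palindromes~\cite{IIT}.
In each case, matching strings have matching substrings.
Matsuoka et al.~\cite{Matsuoka} called a relation with this property a \emph{substring consistent equivalence relation} (\emph{SCER} in short).

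A text $T$ of length $n$ can be indexed under an SCER by encoding each suffix and storing the encodings in a compacted trie.
Cole and Hariharan~\cite{CH} treated such \emph{suffix trees with missing suffix links} in a uniform way, assuming only access to the encoded characters.
Their setting also covers the suffix trees of matrices~\cite{Giancarlo}.
These trees take $O(n \lg n)$ bits, whereas a text over an alphabet of size $\sigma$ takes $n \lg \sigma$ bits.

No uniform way of compressing them has been known (see~\cite{ThankachanTalk}).
Separate indexes were developed for parameterized matching~\cite{pBWT,pCST}, Cartesian tree matching~\cite{KimCho}, order-preserving matching~\cite{LFsucc} and palindrome matching~\cite{PalFM}.
Each rests on an analysis of how one particular encoding changes when a character is prepended.
Nagashita and I~\cite{PalFM} asked for a general framework, and conjectured that every SCER has an encoding from which an index of the FM-index type~\cite{FM} can be designed.

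In this paper, we show that all suffix trees with missing suffix links can be compressed, whatever the encoding.
Our index, named the \emph{SCER-index}, accesses the text only by comparing the next encoded characters of two substrings already known to match.
A \emph{step} is one such comparison or one word operation.
For a parameter $1 \le \rho \le n^{1/10}$, the index occupies $O(n/\rho)$ bits and supports the suffix array, its inverse and suffix tree navigation in
\[
  \tSA = \lg^2 n \cdot (\rho \lg\lg n)^{O(1)}
\]
steps.
It counts the occurrences of a pattern of length $m$ in $O(m + \tSA)$ steps and locates each of them in $\tSA$ steps (Theorems~\ref{theo:sa} and~\ref{theo:match}).
It can be built within the space it occupies (Theorem~\ref{theo:build}).
Any index of this size needs $\Omega(\rho \lg^2 n)$ comparisons per access (Theorem~\ref{theo:lower}).
Thus $\rho = \lceil \lg\lg n \rceil$ gives $o(n)$ bits and an access cost that is optimal in this model up to a factor $(\lg\lg n)^{O(1)}$.

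The index does not use LF-mapping, and for a reason.
We exhibit an SCER on four characters for which every string that implements LF-mapping by rank and select has $\Omega(n \lg n)$ bits of zeroth-order entropy (Theorem~\ref{theo:nofm}).
The conjecture in~\cite{PalFM} is stated informally, but it fails if an FM-index is understood to work in this way, as it does in that paper.

Our main idea is to follow how often the prefixes of an encoded suffix occur.
For any threshold, the text position at which this frequency falls to the threshold moves monotonically with the suffix, so it can be sampled sparsely.
Moreover, two suffixes can branch only where the frequency of one of them crosses a power of two.
A few samples therefore tell us where to look for the first mismatch, however far away it is.

\subsection{Related work}
For order-preserving matching, Ganguly et al.~\cite{LFsucc} obtained $O(n \lg \sigma)$ bits with suffix array access in $O(\lg^2 n / \lg \sigma)$ time.
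We reduce the space to $n \lg \sigma + o(n \lg \sigma)$ bits, with a larger polylogarithmic access time.
For a matrix with $n$ entries, inverse suffix array queries take polylogarithmic time in $O(n \lg \sigma + n \lg\lg n)$ bits~\cite{PatelShah,GGST}.
The bound of~\cite{GGST} for suffix array queries in that space is $O(n/(\sigma \lg n)^c)$ time for any constant $c$, and polylogarithmic time was left open.
We obtain it for both queries in $O(n \lg \sigma)$ bits.

For exact matching, small indexes on top of a read-only text are known.
Bibbens et al.~\cite{BBM} gave one for pattern matching, and Thankachan~\cite{Tiny} supports the suffix array and its inverse in $O(n/\tau)$ words and $\tau^3 \lg^{O(1)} n$ time.
Such results depend on comparing long substrings in small space (e.g.,~\cite{BilleLCE}), which uses the fact that concatenation preserves equality.
This fails for SCERs.
Under palindrome matching, $\mathtt{ab}$ matches $\mathtt{ab}$ and $\mathtt{a}$ matches $\mathtt{c}$, but $\mathtt{aba}$ does not match $\mathtt{abc}$.

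We share with these works the use of function inversion~\cite{Hellman,FiatNaor}, which was applied to substring search in~\cite{CGK} and to selection in implicit sets in~\cite{Aronov}.
Inversion with small query times is studied in~\cite{Kuszmaul}.
We prove the version we need (Lemma~\ref{lem:invert}) because it must also be constructed in small space, and we claim no priority for it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $[i..j]$ for $\{i, \dots, j\}$, $w[i..j]$ for a substring of $w$, $w[..j]$ for $w[1..j]$, and $\varepsilon$ for the empty string.
Strings are ordered lexicographically.
We use the word RAM with words of $\Theta(\lg n)$ bits, where $n$ is sufficiently large.
The notation $\tO(\cdot)$ hides factors $(\lg\lg n)^{O(1)}$.

An equivalence relation $\approx$ on strings is an \emph{SCER} if $x \approx y$ implies $|x| = |y|$ and $x[i..j] \approx y[i..j]$ for all $1 \le i \le j \le |x|$.
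An \emph{occurrence} of a pattern $P$ of length $m$ in $T$ is a position $i$ with $T[i..i+m-1] \approx P$.
A counting query returns the number $\occ$ of occurrences, and a locating query lists them.

\subsection{Toolbox}
Let $\rank_w(i,c)$ be the number of $c$'s in $w[..i]$, and let $\select_w(i,c)$ be the position of the $i$-th $c$ in $w$.
On a bit vector of length $M$, sampled counters give both in $O(\lg M)$ time and $O(M)$ bits.

A compacted trie with $N$ nodes can be preprocessed in $O(N)$ time and words for constant-time lowest common ancestor and level ancestor queries~\cite{LCA,LA}.
A binary search then finds the highest ancestor of a node with string depth at least $\ell$ in $O(\lg N)$ time.
We call this an \emph{ancestor search}.
For sorted keys with positive weights of total $W$, recursively taking the weighted median gives a binary search tree in which a key of weight $w$ has depth at most $\lg(W/w)$~\cite{Mehlhorn}.

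\begin{theorem}[\cite{MRRR}]\label{theo:perm}
  For a permutation $\pi$ of $[1..M]$ and an integer $s \ge 1$, there is a data structure of $O(M + \frac{M}{s}\lg M)$ bits that computes a value of $\pi^{-1}$ with $O(s)$ evaluations of $\pi$ and $O(s \lg M)$ further time.
\end{theorem}
The structure stores a backward pointer at every $s$-th element of each long cycle.
It can be built within the same space by walking along the cycles, with $O(M)$ evaluations.

\subsection{FM-index}\label{sec:fm}
An \emph{FM-type representation} of $T$ under $\approx$ consists of a permutation $\Arr$ of $[1..n+1]$ and strings $\Fstr$ and $\Lstr$ of length $n+1$ with two properties.
First, the occurrences of any pattern are consecutive in $\Arr$.
Second, the mapping $\LF$ defined by $\Arr[\LF(r)] \equiv \Arr[r]-1 \pmod{n+1}$ satisfies
\[
  \LF(r) = \select_{\Fstr}(\rank_{\Lstr}(r, \Lstr[r]), \Lstr[r]).
\]
In particular, $\LF$ is increasing on the positions that hold the same character in $\Lstr$.
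The FM-index~\cite{FM} and the PalFM-index~\cite{PalFM} have this form, and they are small because $\Lstr$ has few distinct characters.

\section{Encodings for SCER-matching}\label{sec:enc}
An \emph{encoding} for $\approx$ is a function $\enc$ from non-empty strings to a totally ordered set of \emph{symbols} such that $x \approx y$ iff $\enc_x = \enc_y$.
Here $\enc_x$ is the string of length $|x|$ with $\enc_x[\ell] = \enc(x[..\ell])$.
Every SCER has an encoding, since we may take $\enc(x)$ to be the class of $x$.
For palindrome matching, one can take the length of the longest palindromic suffix of $x$~\cite{IIT}.
One can also take the length of the shortest one longer than $1$, or $\infty$ if there is none~\cite{PalFM}.

We first show that a good choice of encoding cannot always lead to a compact FM-index.
\begin{theorem}\label{theo:nofm}
  There is an SCER on four characters such that, for infinitely many $n$, some text of length $n$ has the following property.
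  In every FM-type representation, each character occurs $O(\sqrt{n} \lg n)$ times in $\Lstr$.
  Hence $\Lstr$ has $\Omega(\sqrt{n}/\lg n)$ distinct characters and zeroth-order entropy at least $(\frac12 - o(1)) \lg n$ bits per character.
\end{theorem}
\begin{proof}
  A character of the text is a bit that is either marked or unmarked.
  Call a string \emph{active} if it has exactly two marked positions and their distance is half its length.
  Let $x \approx y$ if $x$ and $y$ have the same length and the same marked positions, and, whenever $x[a..b]$ is active, their bits agree at positions $a, a+2, \dots, b-1$.
  Being active depends only on the marks inside a substring, so $\approx$ is an SCER.

  Let $k \ge 2$ and $n = 2^{2k} + 2k - 1$.
  The bits of $T$ form a de Bruijn sequence of order $2k$, and the positions divisible by $k$ are marked.
  Every window $W_i = T[i..i+2k-1]$ is active, and none of its proper substrings is.
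  Thus the class of $W_i$ corresponds exactly to $i \bmod k$ together with the bits at $i, i+2, \dots, i+2k-2$.
  There are at most $v = k2^k$ classes.
  The classes of $W_{i-1}$ and $W_i$ together determine all bits of $W_{i-1}$, and therefore determine $i$.

  The classes occupy disjoint intervals of $\Arr$, and we number them from left to right.
  Fix a character $c$, and scan in increasing order the positions $r$ with $\Lstr[r] = c$ and $\Arr[r] \in [2..n-2k+1]$.
  The class number of $W_{\Arr[r]}$ never decreases.
  Neither does that of $W_{\Arr[r]-1}$, because $\LF$ is increasing on these positions.
  The pairs of class numbers are distinct, so their sum strictly increases, and there are fewer than $2v$ such positions.
  Only $2k+1$ values of $\Arr[r]$ were excluded.
  Hence $c$ occurs at most $2v + 2k = O(\sqrt{n}\lg n)$ times.
\end{proof}

From now on the encoding is arbitrary, and we use only the following abstraction, which slightly relaxes that of~\cite{CH}.
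For strings $S_1, \dots, S_n$, let $\lce(i,j)$ be the length of the longest common prefix of $S_i$ and $S_j$, with $\lce(i,i) = \infty$.
The strings form a \emph{quasi-suffix collection} if
\begin{enumerate}
  \item[(Q1)] $|S_i| \le n-i+2$, and $S_i$ ends with a \emph{terminator}, a symbol that occurs nowhere else in the collection;
  \item[(Q2)] $\lce(i+1,j+1) \ge \lce(i,j) - 1$ for all distinct $i, j < n$.
\end{enumerate}
For an SCER, let $S_i$ be $\enc_{T[i..n]}$ followed by a terminator.
Then $\lce(i,j)$ is the largest length at which the substrings starting at $i$ and $j$ match, and (Q2) follows from substring consistency.

The suffix array $\SA$ lists the indices in lexicographic order of their strings, and $\ISA$ is its inverse.
The suffix tree is the compacted trie of the strings.
The strings themselves are not stored.
A \emph{comparison} reports whether $S_i[\ell+1]$ is smaller than, equal to or larger than $S_j[\ell+1]$, and it is allowed only when $S_i[..\ell] = S_j[..\ell]$.
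In a pattern query, $\enc_P$ may take the place of one of the two strings.
Until Section~\ref{sec:app}, space bounds exclude whatever is used to answer comparisons.

Let $\freq(x)$ be the number of strings $S_i$ that have $x$ as a prefix.
\begin{lemma}\label{lem:link}
  For every $x$ with $\freq(x) \ge 2$ there is a string $\link(x)$ of length $\max(|x|-1, 0)$ with the following properties.
  \begin{enumerate}
    \item If $x$ is a prefix of $S_i$ and $i < n$, then $\link(x)$ is a prefix of $S_{i+1}$.
    \item $\freq(\link(x)) \ge \freq(x)$.
    \item If $y$ is a prefix of $x$, then $\link(y)$ is a prefix of $\link(x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $|x| \le 1$, take $\link(x) = \varepsilon$.
  Otherwise, let $I$ be the set of indices $i$ such that $x$ is a prefix of $S_i$.
  As $x$ contains no terminator, each $i \in I$ has $|S_i| \ge 3$, so $i < n$ by (Q1).
  By (Q2), the strings $S_{i+1}$ with $i \in I$ share a prefix of length $|x|-1$, which we take as $\link(x)$.
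  The first two properties follow.
  For the third, $\link(y)$ and $\link(x)$ are both prefixes of $S_{i+1}$ for any $i \in I$.
\end{proof}

For a threshold $t \in [1..n-1]$ we define
\[
  d_t(i) = \max\{\ell : \freq(S_i[..\ell]) > t\}, \qquad e_t(i) = i + d_t(i).
\]
Note that $0 \le d_t(i) < |S_i|$ and $e_t(i) \le n+1$.
See Table~\ref{tbl:depth} for an example.
The next lemma extends to all thresholds the monotonicity that underlies compressed and sampled LCP arrays~\cite{Sadakane,PLCP}.

\begin{table}[t]
  \caption{The values $d_t$ and $e_t$ for the text $\mathtt{abbabbcbc}$ and the palindrome encoding of~\cite{PalFM}, with terminators omitted.
  The common prefix $\infty\infty$ of $S_1$ and $S_3$ has frequency $6$, so Lemma~\ref{lem:branch} gives $\lce(1,3) = \min(d_4(1), d_4(3)) = 2$.}
  \label{tbl:depth}
  \centering
  \begin{tabular}{c|l|ccc|ccc}
    $i$ & $S_i$ & $d_1$ & $d_2$ & $d_4$ & $e_1$ & $e_2$ & $e_4$ \\ \hline
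    1 & $\infty\infty2432\infty33$ & 3 & 2 & 2 & 4 & 3 & 3 \\
    2 & $\infty2\infty32\infty33$  & 4 & 1 & 1 & 6 & 3 & 3 \\
    3 & $\infty\infty32\infty33$   & 3 & 3 & 2 & 6 & 6 & 5 \\
    4 & $\infty\infty2\infty33$    & 3 & 2 & 2 & 7 & 6 & 6 \\
    5 & $\infty2\infty33$          & 4 & 1 & 1 & 9 & 6 & 6 \\
    6 & $\infty\infty33$           & 3 & 3 & 2 & 9 & 9 & 8 \\
    7 & $\infty\infty3$            & 3 & 3 & 2 & 10 & 10 & 9 \\
    8 & $\infty\infty$             & 2 & 2 & 2 & 10 & 10 & 10 \\
    9 & $\infty$                   & 1 & 1 & 1 & 10 & 10 & 10
  \end{tabular}
\end{table}

\begin{lemma}\label{lem:check}
  For any $t \in [1..n-1]$ and $s \in [1..n]$, there is a set of $O(n/s)$ indices, called the \emph{$(t,s)$-checkpoints}, such that for every $i$ the last checkpoint $a \le i$ satisfies
  $i - a < s$ and $0 \le e_t(i) - e_t(a) < s$.
\end{lemma}
\begin{proof}
  Lemma~\ref{lem:link} applied to $S_i[..d_t(i)]$ gives $d_t(i+1) \ge d_t(i) - 1$, so $e_t$ is non-decreasing.
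  Hence $i + e_t(i)$ is increasing, and it is at most $2n+1$.
  For each value taken by $\lfloor (i + e_t(i))/s \rfloor$, choose the first index that attains it.
  Then $(i-a) + (e_t(i) - e_t(a)) < s$, and both terms are non-negative.
\end{proof}

\begin{lemma}\label{lem:branch}
  Let $i \ne j$ and $\ell = \lce(i,j)$, and let $t \in \{1,2,4,\dots\}$ satisfy $t < \freq(S_i[..\ell]) \le 2t$.
  Then $\ell = \min(d_t(i), d_t(j))$.
\end{lemma}
\begin{proof}
  Both $d_t(i)$ and $d_t(j)$ are at least $\ell$.
  The strings $S_i[..\ell+1]$ and $S_j[..\ell+1]$ are different extensions of $S_i[..\ell]$, so their frequencies sum to at most $2t$.
  One of them has frequency at most $t$.
\end{proof}

\section{Computational results for encoded suffixes}\label{sec:comp}
In this section, we show how to compare two strings of a quasi-suffix collection in small space, and then prepare the inversion tool.
Fix an integer $\tau$ with $\lg n \le \tau \le \sqrt{n}$.

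Call $x$ \emph{frequent} if $\freq(x) > \tau$.
Let $X_i = S_i[..d_\tau(i)]$ be the longest frequent prefix of $S_i$, and call $S_i[..d_\tau(i)+1]$ the \emph{head} of $i$.
No head is a proper prefix of another.
Hence the heads are sorted along $\SA$, and each is shared by at most $\tau$ consecutive entries.

Let $\Trie$ be the compacted trie of the strings $X_{\SA[r]}$ with $r$ divisible by $\tau$, each of them being an explicit node.
It has $O(n/\tau)$ nodes.
The strings spelled from its root are exactly the frequent strings, because the interval of a frequent string in $\SA$ contains a rank divisible by $\tau$.
Let $\str(v)$ be the string of a node $v$.
The \emph{locus} of a frequent string $x$ is the highest node $v$ such that $x$ is a prefix of $\str(v)$.

\begin{lemma}\label{lem:head}
  There is a data structure of $O(n/\tau)$ words that, given $i$, returns $d_\tau(i)$ and the locus of $X_i$ in $O(\tau)$ steps.
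  Given these values for $i$ and $j$, it compares their heads in $O(1)$ steps, and returns $\lce(i,j)$ if the heads differ.
\end{lemma}
\begin{proof}
  We store $\Trie$ without labels and prepare it for lowest common ancestors and ancestor searches.
  A node $v$ holds $|\str(v)|$, a representative index whose string starts with $\str(v)$, and a pointer to the locus of $\link(\str(v))$.
  This locus exists by Lemma~\ref{lem:link}.
  The children of $v$ are kept in a weighted binary search tree, where the weight $w(v')$ of a child $v'$ is the number of leaves in its subtree.
  For every $(\tau,\tau)$-checkpoint $a$, we store $a$, $e_\tau(a)$ and the locus of $X_a$.

  Given $i$, find the last checkpoint $a \le i$ by binary search, and follow $i-a < \tau$ pointers from the locus of $X_a$.
  Let $\ell = \max(e_\tau(a) - i, 0)$.
  By Lemma~\ref{lem:link}, $S_i[..\ell]$ is a prefix of the string of the node reached, so an ancestor search gives its locus.
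  By Lemma~\ref{lem:check}, $d_\tau(i) - \ell < \tau$.

  We now descend in $\Trie$ along $S_i$, one symbol at a time, until this is impossible.
  Inside an edge, a move takes one comparison with the representative of the lower node.
  At a node $v$, we search among the representatives of its children, and entering a child $v'$ takes $O(1 + \lg(w(v)/w(v')))$ steps.
  The logarithms telescope to $O(\lg n)$, and the final unsuccessful search takes $O(\lg n)$ steps.
  Every comparison is made right after a common prefix.
  The descent ends at $X_i$, and the total is $O(\tau + \lg n) = O(\tau)$ steps.

  For the second claim, let $v$ be the lowest common ancestor of the two loci.
  The longest common prefix of $X_i$ and $X_j$ has length $\ell = \min(d_\tau(i), d_\tau(j), |\str(v)|)$.
  Compare $S_i[\ell+1]$ with $S_j[\ell+1]$.
  If they differ, then $\lce(i,j) = \ell$ and the outcome orders the heads.
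  If they are equal, then $S_i[..\ell+1]$ is not frequent, as it would otherwise be a prefix of both $X_i$ and $X_j$.
  It is therefore the head of both indices.
\end{proof}

The strings that are not frequent are too many to be kept in a trie.
For them we use Lemma~\ref{lem:branch}.
\begin{lemma}\label{lem:lce}
  There is a data structure of $O(n/\tau)$ words that computes $\lce(i,j)$ and the order of $S_i$ and $S_j$ in $O(\tau \lg^2 \tau)$ steps.
\end{lemma}
\begin{proof}
  Let $s = \tau \lceil \lg \tau \rceil$.
  Besides the structure of Lemma~\ref{lem:head}, we store the $(t,s)$-checkpoints and their $e_t$-values for each of the $\lceil \lg \tau \rceil$ powers of two $t < \tau$.
  This takes $O(n/\tau)$ words.

  Let $i \ne j$.
  If their heads differ, Lemma~\ref{lem:head} gives the answer.
  Otherwise the longest common prefix of $S_i$ and $S_j$ has frequency at most $\tau$.
  By Lemma~\ref{lem:branch}, its length is $d_t(k)$ for some $k \in \{i,j\}$ and some power of two $t < \tau$.
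  For each such pair $(k,t)$, find the last $(t,s)$-checkpoint $a \le k$.
  By Lemma~\ref{lem:check},
  \[
    d_t(k) \in [e_t(a) - k \,..\, e_t(a) - k + s - 1].
  \]
  Scan the non-negative integers $\ell$ in the union of these $2\lceil \lg \tau \rceil$ intervals in increasing order, comparing $S_i[\ell+1]$ with $S_j[\ell+1]$, and stop at the first mismatch.
  The union contains $\lce(i,j)$, and every smaller value gives a match.
  Hence the scan stops exactly at $\lce(i,j)$, and all its comparisons are allowed.
  The cost is $O((s + \lg n)\lg \tau)$ steps.
\end{proof}

Lemma~\ref{lem:head} will take us from an index to its approximate rank.
To go back, we invert this map.
We use Hellman's chains~\cite{Hellman} with limited independence~\cite{FiatNaor} and a list of missed elements as in~\cite{BBM}.
To keep the chains short, we compress the table of their endpoints with Theorem~\ref{theo:perm}.
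\begin{lemma}\label{lem:invert}
  Let $N \ge 2$ and $u \ge 4$ be integers, and let $\lambda = \lg(u \lg N)$.
  Let $f : [1..N] \to [1..N]$ satisfy $|f^{-1}(y)| \le u$ for all $y$.
  There is a data structure of $O(N\lambda^2/u)$ bits that lists any $f^{-1}(y)$ in $O(u^4 \lambda \lg N)$ rounds, each consisting of one evaluation of $f$ and $O(u + \lg N)$ word operations.
  It can be built with $N (u \lg N)^{O(1)}$ evaluations and operations in expectation, within the same space plus $O(u)$ words.
\end{lemma}
\begin{proof}
  If $N < u^4 \lg N$, we store nothing and evaluate $f$ everywhere.
  Otherwise, take a prime $p \in [4N..8N]$, identify $[1..p]$ with the field of order $p$, and let $M = \lfloor p/(2u^3) \rfloor$.
  Then $M \ge p/(4u^3) \ge u \lg N$.
  Extend $f$ by $f(x) = N + \lceil x/u \rceil$ for $N < x \le p$.
  Preimages still have size at most $u$, and all values are at most $p - M$.

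  \emph{One table.}
  Let $g$ be a uniformly random polynomial of degree less than $2u$.
  Its values at any $2u$ distinct points, even adaptively chosen ones, are independent and uniform.
  For $c \in [1..M]$, \emph{chain} $c$ is the sequence
  \[
    y_0 = p+1-c, \qquad x_k = g(y_{k-1}), \quad y_k = f(x_k) \qquad (1 \le k \le u).
  \]
  We call $y_1, \dots, y_u$ its values and $y_u$ its endpoint.
  Note that $y_0$ is not in the image of $f$.
  A chain is \emph{clean} if its values are distinct and none of them is a value of another chain.
  The table \emph{covers} the elements $x_1, \dots, x_u$ of every clean chain.

  Fix $x$, $c$ and $k$.
  Chain $c$ has $x_k = x$ and distinct values with probability at least $\frac1p (1 - u^2/p)^{u-1} \ge \frac1p(1 - u^3/p)$.
  Indeed, each $x_j$ with $j \ne k$ must only avoid the at most $u^2$ preimages of $f(x)$ and of the earlier values, and while this holds $g$ is evaluated at new points.
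  Condition on such a chain.
  Until another chain first hits one of its values, that chain does not evaluate $g$ at a point used by chain $c$.
  Each new point causes a hit with probability at most $u^2/p$, and a repeated point cannot cause the first hit.
  So each other chain hits with probability at most $u^3/p$.
  Therefore chain $c$ is clean and has $x_k = x$ with probability at least $\frac1p(1 - Mu^3/p) \ge \frac{1}{2p}$.
  These events are disjoint for different pairs $(c,k)$.
  Thus $x$ is covered with probability at least $Mu/(2p) \ge 1/(8u^2)$.

  \emph{Storing a table.}
  The polynomial takes $O(u \lg N) = O(M)$ bits.
  To store the set $E$ of endpoints, cut $[1..p]$ into ranges of length $u^3\lceil \lg N \rceil$.
  For each range, store the number of endpoints before it and the sorted offsets of those inside it.
  This takes $O(M\lambda)$ bits and gives membership and rank in $E$ in $O(\lg N)$ time.
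  A bit vector of length $M$ marks one chain for each endpoint.
  Let $\pi(z)$ be the rank in $E$ of the endpoint of the $z$-th marked chain.
  This is a permutation of $[1..|E|]$ that can be evaluated in $O(u)$ rounds.
  By Theorem~\ref{theo:perm} with $s = \lceil \lg N \rceil$, another $O(M)$ bits let us find the marked chain of an endpoint in $O(u \lg N)$ rounds.

  \emph{Searching a table.}
  Given $y$, apply $f \circ g$ at most $u-1$ times, stopping as soon as the current value (possibly $y$ itself) is in $E$.
  If this happens, recompute the marked chain of that endpoint and report its elements $x_k$ with $f(x_k) = y$.
  If $x \in f^{-1}(y)$ is covered, this walk follows the clean chain of $x$.
  It meets no endpoint before the end of that chain, and no other chain ends there, so $x$ is reported.

  \emph{The whole structure.}
  We take $K = \lceil 8u^2 \ln(u \lg N) \rceil$ independent tables, in $O(KM\lambda) = O(N\lambda^2/u)$ bits.
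  An element $x \in [1..N]$ is \emph{missed} if no table reports it when searched for $f(x)$.
  This has probability at most $1/(u \lg N)$.
  With probability at least $1/2$, at most $2N/(u \lg N)$ elements are missed, and we store their pairs $(f(x), x)$ in a sorted list of $O(N/u)$ bits.
  A query searches all tables and the list, discarding duplicates, in $O(Ku \lg N)$ rounds.

  To build a table, run all chains once to count the endpoints in each range, and once to write the offsets.
  Sort the offsets in place and remove duplicates.
  A third run, with one flag per endpoint, marks the chains, and then Theorem~\ref{theo:perm} is applied.
  The missed elements are found by searching for $f(x)$ for every $x$.
  We restart as soon as there are too many of them.
\end{proof}

\section{SCER-index}\label{sec:index}
Let $\rho \in [1..n^{1/10}]$ be an integer, and set
\[
  \tau = \rho \lceil \lg n \rceil, \qquad u = (\rho \lceil \lg\lg n \rceil)^2, \qquad \lambda = \lg(u \lg n).
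\]
Then $O(n/\tau)$ words are $O(n/\rho)$ bits.
Since $\lambda = O(\lg \rho + \lg\lg n)$, we have $\lambda^2/u = O(1/\rho)$.
Also $\lg \tau = O(\lambda)$.

We partition $\SA$ into \emph{buckets} without separating equal heads.
From left to right, we add whole runs of equal heads to the current bucket and close it once it has at least $\tau$ members.
A remainder is joined to the last bucket.
Each bucket has between $\tau$ and $3\tau$ members.

The following three theorems are our main results.
All query bounds hold in the worst case, and all answers are correct.
Randomness affects only the construction time.
\begin{theorem}\label{theo:sa}
  For every quasi-suffix collection of $n$ strings and every integer $\rho \in [1..n^{1/10}]$, there is a data structure of $O(n/\rho)$ bits
  that computes $\lce(i,j)$ in $\lg n \cdot (\rho \lg\lg n)^{O(1)}$ steps, and $\SA[r]$ and $\ISA[i]$ in $\tSA = \lg^2 n \cdot (\rho \lg\lg n)^{O(1)}$ steps.
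\end{theorem}
\begin{proof}
  We store the structures of Lemmas~\ref{lem:head} and~\ref{lem:lce}, which give the bound for $\lce$.
  For each bucket we store its first rank, its first member $j$, the value $d_\tau(j)$, the locus of $X_j$, and pointers to the parts described below.
  The bucket of a rank is found by binary search.
  The bucket of an index $i$ is the last one whose first head is not larger than the head of $i$.
  By Lemma~\ref{lem:head}, it is found in $O(\tau + \lg n) = O(\tau)$ steps.

  We use Lemma~\ref{lem:invert} twice: first to access the members of a bucket in an artificial order, and then to convert this order into the lexicographic one.
  Let $B$ be a bucket with $b$ members and first rank $r_B$.
  \begin{enumerate}
    \item The product of the pairwise differences of the members of $B$ has fewer than $9\tau^2 \lg n$ prime divisors.
      Hence, as in~\cite{FKS}, the members are distinct modulo some prime $q_B = \tau^{O(1)}$.
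      The \emph{slot} of a member is the rank of its residue among the $b$ residues.
      We store $q_B$ and the residues of slots $u, 2u, \dots$, in $O(\lg n + \frac{b}{u}\lg \tau)$ bits.
      For the member $i$ in slot $s$ of $B$, define
      \[
        \cell(i) = r_B + \lceil s/u \rceil - 1 .
      \]
      This value lies in the rank interval of $B$, so the function $\cell : [1..n] \to [1..n]$ has preimages of size at most $u$.
      To evaluate it, find the bucket of $i$ and count by binary search the stored residues smaller than $i \bmod q_B$.
      This takes $O(\tau)$ steps.

      We store one structure of Lemma~\ref{lem:invert} for $\cell$.
      Given $B$ and $s$, we list $\cell^{-1}(r_B + \lceil s/u \rceil - 1)$ and sort it by residue.
      This yields the member in slot $s$.
      Such a \emph{slot access} takes $O(u^4 \lambda \lg n \cdot (\tau + u)) = u^{O(1)} \lg^2 n$ steps.
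    \item For a slot $s$, let $h_B(s) = \lceil k/u \rceil$, where $k$ is the lexicographic rank within $B$ of the member in slot $s$.
      The function $h_B : [1..b] \to [1..b]$ has preimages of size at most $u$.
      We store the slots of the members with ranks $u, 2u, \dots$ within $B$, in $O(\frac{b}{u} \lg \tau)$ bits.
      A binary search among them evaluates $h_B$ with $O(\lg \tau)$ slot accesses and uses of Lemma~\ref{lem:lce}.
      We store the structure of Lemma~\ref{lem:invert} for $h_B$ with $N = b$, in $O(b\lambda^2/u)$ bits.
  \end{enumerate}
  The total space is $O(\frac{n}{\tau}\lg n + n\lambda^2/u) = O(n/\rho)$ bits.

  To compute $\SA[r]$, find the bucket $B$ of $r$ and let $k = r - r_B + 1$.
  List $h_B^{-1}(\lceil k/u \rceil)$, access these at most $u$ slots, and sort their members by Lemma~\ref{lem:lce}.
  They have consecutive ranks within $B$, starting from $u(\lceil k/u \rceil - 1) + 1$, so we can return the one of rank $k$.
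  As $\lg b = O(\lambda) = O(u)$, the whole query makes $u^{O(1)}$ slot accesses and uses of Lemma~\ref{lem:lce}.
  It takes $u^{O(1)} \lg^2 n$ steps.

  To compute $\ISA[i]$, find the bucket of $i$ and search for $S_i$ in it with $O(\lg \tau)$ queries to $\SA$ and Lemma~\ref{lem:lce}.
\end{proof}

We identify each leaf or branching node of the suffix tree with its interval of ranks.
A suffix link that ends inside an edge is reported as the node below it.
\begin{theorem}\label{theo:match}
  The data structure of Theorem~\ref{theo:sa} supports the following suffix tree operations in $\tSA$ steps:
  parent, first child, next sibling, child by symbol, lowest common ancestor, and the string depth and suffix link of a branching node.
  For a text under any SCER and any encoding, it supports counting queries in $O(m + \tSA)$ steps and locating queries in $O(m + (1+\occ)\,\tSA)$ steps.
\end{theorem}
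\begin{proof}
  Let $\range(Q)$ be the interval of ranks whose strings start with $Q$.
  The occurrences of $P$ are the $\SA$-values in $\range(\enc_P)$.
  We find each end of $\range(Q)$ by a binary search over the first members of the buckets, followed by a binary search in one bucket.
  This makes $O(\lg \tau)$ queries to $\SA$ and tests $Q$ against $O(\lg n)$ strings.

  As in~\cite{ManberMyers}, we avoid matching a symbol of $Q$ twice.
  We keep a pair $(j^*, \ell^*)$ with $Q[..\ell^*] = S_{j^*}[..\ell^*]$, initially $(1,0)$.
  To test $S_j$, skip the first $\ell = \min(\ell^*, \lce(j^*,j))$ symbols, which agree with $Q$, and compare until a mismatch occurs or $Q$ ends.
  If $\ell < \ell^*$, the first comparison is a mismatch.
  Otherwise, each match lets us set $j^* = j$ and increase $\ell^*$.
  All tests together need $O(|Q| + \lg n)$ comparisons and $O(\lg n)$ queries to $\lce$.
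  This proves the bounds for counting and locating, after adjusting the constant in the exponent of $\tSA$.

  If $Q$ is $S_i[..\ell]$, possibly followed by one more symbol, we start from $(j^*,\ell^*) = (i,\ell)$ and the term $|Q|$ disappears.
  Every tree operation reduces to a constant number of such searches.
  The lowest common ancestor of leaves $k < k'$ is $\range(S_{\SA[k]}[..\ell])$ with $\ell = \lce(\SA[k], \SA[k'])$, and for general nodes we use their outermost leaves.
  The parent of $[l..r]$ is the deeper of the lowest common ancestors of the leaf pairs $(l-1,l)$ and $(r,r+1)$, among those that exist.
  A branching node $[l..r]$ with $i = \SA[l]$ has string depth $\ell = \lce(i, \SA[r])$.
  Its child by a symbol $c$ is $\range(S_i[..\ell]\,c)$.
  Its child containing rank $k$ is $\range(S_{\SA[k]}[..\ell+1])$, which gives first children and next siblings.
  Its suffix link is $\range(S_{i+1}[..\ell-1])$ if $\ell \ge 2$, and $[1..n]$ otherwise.
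\end{proof}

\begin{theorem}\label{theo:build}
  The data structure of Theorem~\ref{theo:sa} can be built in $n(\rho \lg n)^{O(1)}$ expected steps using $O(n/\rho)$ bits of working space.
\end{theorem}
\begin{proof}
  Call an operation \emph{cheap} if it takes $\tau^{O(1)}$ steps.
  The budget is $O(n/\tau)$ words, and $\tau + u = O(n/\tau)$.

  \emph{Building the index when $\lce$ is cheap.}
  In this case two strings can be ordered cheaply.
  A \emph{sweep} produces $\SA[1], \dots, \SA[n]$ in order.
  It scans all indices $O(\tau)$ times, each time selecting the next $\lceil n/\tau \rceil$ strings with a heap, and takes $n\tau^{O(1)}$ steps.
  For $t \le \tau$,
  \[
    d_t(\SA[r]) = \max\{\lce(\SA[k], \SA[k+t]) : 1 \le k \le r \le k+t \le n\},
  \]
  so a sweep that remembers its last $O(\tau)$ outputs also produces these values.
  Recording them for $\lceil n/\tau \rceil$ indices at a time, we obtain $d_t(1), \dots, d_t(n)$ in order with $O(\tau)$ sweeps.
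  This gives the checkpoints for each required threshold.

  One sweep gives the strings that define $\Trie$, as pairs of an index and a length.
  We sort them and build $\Trie$ from the common prefix lengths of neighbors.
  To find the locus of a frequent string given as such a pair, we find a defining string that extends it by binary search, and then make an ancestor search.
  This provides all pointers and loci.
  Neighbors $i$ and $j$ in $\SA$ have the same head iff $\lce(i,j) > d_\tau(i)$.
  So another sweep produces the buckets one at a time, and the parts stored for a bucket are built from its explicit list of members.
  Finally we apply Lemma~\ref{lem:invert} to $\cell$.
  All this takes $n\tau^{O(1)}$ expected steps.

  \emph{Making $\lce$ cheap.}
  Let $\Coll_a$ be the collection in which each $S_i$ with $i < a$ is replaced by a single new terminator.
  The new terminators are ordered by index and precede all other symbols.
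  Each $\Coll_a$ is a quasi-suffix collection of $n$ strings, $\lce$ is trivial on $\Coll_{n+1}$, and $\Coll_1$ is the input.
  Given the index of $\Coll_b$, we show how to make $\lce$ cheap on $\Coll_a$ for $a = \max(1, b - \lceil n/\tau \rceil)$.
  We then build the index of $\Coll_a$ as above and discard everything else.
  There are $O(\tau)$ such phases.

  Suppose that $Y$ is a non-empty set of indices with cheap access by lexicographic rank and cheap $\lce$ among its members.
  Given $i \notin Y$, $j \in Y$ and $\ell \le \lce(i,j)$, we can find a member $\mu \in Y$ that maximizes $\ell' = \lce(i,\mu)$ with $O(\ell' - \ell + 1)$ cheap operations.
  To do so, find by binary search the interval of members starting with $S_j[..\ell]$.
  Then narrow it by binary search with each further symbol of $S_i$, until it would become empty.
  By the maximality of $\ell'$,
  \begin{equation}\label{eq:best}
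    \lce(i,k) = \min(\ell', \lce(\mu,k)) \qquad \text{for all } k \in Y.
  \end{equation}
  We apply this to $i = a, \dots, b-1$ in order, in two passes, skipping the search when $Y$ is empty.
  \begin{enumerate}
    \item In the first pass $Y = [b..n]$, which is served by the index of $\Coll_b$.
      We record $\mu$ and $\ell'$ for each $i$.
      By~\eqref{eq:best}, $\lce$ becomes cheap between $[a..b-1]$ and $[b..n]$.
    \item In the second pass $Y = [a..i-1]$.
      We keep $Y$ in lexicographic order in a balanced tree, with subtree sizes, the $\lce$-values of neighbors and their subtree minima.
      This makes access by rank and $\lce$ cheap on $Y$, and~\eqref{eq:best} lets us insert $i$ cheaply.
      At the end, $\lce$ is cheap within $[a..b-1]$.
  \end{enumerate}
  In either pass, suppose that the search for $i$ returns $\mu$ and $\ell' \ge 2$.
  Then $\mu+1$ belongs to the set used for $i+1$, and by (Q2) the next search can start from $(j,\ell) = (\mu+1, \ell'-1)$.
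  If $\ell' \le 1$, it starts from $\ell = 0$.
  The costs telescope to $O(n)$ cheap operations per pass, and the theorem follows.
\end{proof}

\subsection{A lower bound}
The factor $\lg^2 n$ cannot be avoided by an index that sees the strings only through comparisons.
We adapt the counting argument for inverting permutations~\cite{Yao,GT}, gaining a factor $\lg n$ because a comparison of distinct symbols reveals only one bit.
\begin{theorem}\label{theo:lower}
  Suppose that every quasi-suffix collection of $n$ strings has an $R$-bit index from which a fixed deterministic algorithm computes any $\SA[r]$ with at most $q \le n^{1/5}$ comparisons.
  Then $R = \Omega(n \lg^2 n / (q + \lg n))$.
  In particular, $O(n/\rho)$ bits require $\Omega(\rho \lg^2 n)$ comparisons for every $\rho \in [1..n^{1/10}]$.
\end{theorem}
\begin{proof}
  Take the suffixes of a permutation $\pi$ of $[1..n]$ under exact matching.
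  Then $\SA = \pi^{-1}$, and the only informative comparisons are between $\pi(i)$ and $\pi(j)$ for $i \ne j$.
  Replace $q$ by $q + \lceil \lg n \rceil$.
  We may now assume that every query ends with a comparison involving its answer.

  Fix $\pi$.
  Let $Z$ contain each index independently with probability $\alpha = \lg n/(16q)$.
  Call $i \in Z$ \emph{good} if at most $\frac14 \lg n$ comparisons of the query $\SA[\pi(i)]$ involve an index of $Z \setminus \{i\}$.
  Given $i \in Z$, the expected number of such comparisons is at most $2\alpha q = \frac18 \lg n$, so $i$ is good with probability at least $1/2$.
  Hence some $Z$ contains a set $G$ of exactly $g = \lceil \alpha n/2 \rceil$ good indices.

  We describe $\pi$ by the index, the sets $G$ and $\pi(G)$, the restriction of $\pi$ to the complement of $G$, and one record for each $r \in \pi(G)$.
  The record names the first comparison of the query $\SA[r]$ that involves the answer, and says which operand is the answer.
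  It also lists the outcomes of the earlier comparisons that involve $G$, padded to $\lfloor \frac14 \lg n \rfloor$ bits.
  A decoder can simulate each of these queries up to the named comparison, and so recovers $\pi$.
  Therefore
  \[
    n! \le 2^R \binom{n}{g}^2 (n-g)!\, (2q n^{1/4})^g .
  \]
  Since $n!/(n-g)! \ge (n/2)^g$ and $\binom{n}{g} \le (en/g)^g \le (32eq)^g$, we get
  $R \ge g\,(\frac34 \lg n - 3 \lg q - O(1)) = \Omega(g \lg n) = \Omega(n \lg^2 n / q)$.
\end{proof}

For $n \lg\lg n \le R = o(n \lg n)$, the bound is tight up to a constant factor.
With $\tau = \lceil \lg n \rceil$ we can afford to store the rank of every index within its bucket, which gives $\ISA$ in $O(\lg n)$ steps.
Theorem~\ref{theo:perm} with $s = \lceil n \lg n / R \rceil$ then gives $\SA$ in $O(n \lg^2 n / R)$ steps and $O(R)$ bits.

\subsection{Applications}\label{sec:app}
To obtain an index for a particular relation, it remains to implement comparisons.
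The bounds below include their time and space.
The first corollary needs no knowledge of the relation beyond an algorithm for its encoding.
\begin{corollary}\label{cor:any}
  Suppose that, for strings $x$ and $y$ of the same length at most $\ell$, the symbols $\enc(x)$ and $\enc(y)$ can be compared in time $c(\ell) \ge 1$.
  Then $O(n/\lg n)$ bits in addition to the read-only text support counting queries in $O((m + \lg^{O(1)} n)\, c(2m))$ time,
  and locate each occurrence in $c(2m) \lg^{O(1)} n$ further time.
\end{corollary}
\begin{proof}
  For each $h \in [0..\lceil \lg n \rceil]$, truncate the encoded suffixes to at most $2^h$ symbols before appending the terminators.
  This preserves (Q1) and (Q2).
  Index each of these collections with $\rho = \lceil \lg n \rceil^2$, and answer a query with the least $h$ such that $2^h \ge m$.
\end{proof}

When comparisons are fast for all lengths, we obtain the whole suffix tree.
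We assume the alphabet $[1..\sigma]$ with $2 \le \sigma \le n$, and use $\rho = \lceil \lg\lg n \rceil$.
\begin{corollary}\label{cor:op}
  For order-preserving matching, there is an index of $n \lg \sigma + o(n \lg \sigma)$ bits, including the text,
  that supports $\SA$, $\ISA$ and the suffix tree operations in $\tO(\lg^2 n \lg \sigma)$ time, and counting queries in $O(m \lg \sigma) + \tO(\lg^2 n \lg \sigma)$ time.
\end{corollary}
\begin{proof}
  Let $\enc(x)$ be the pair of the numbers of earlier characters of $x$ that are smaller than, and equal to, its last character.
  This is an encoding for order-preserving matching~\cite{Crochemore}.
  A wavelet tree represents $T$ in $n \lg \sigma + o(n \lg \sigma)$ bits and counts the characters of $T[i..j]$ in any range of values in $O(\lg \sigma)$ time (see~\cite{Navarro}).
  It thus computes any symbol $S_i[\ell]$ in that time.
  The string $\enc_P$ is computed in $O(m \lg \sigma)$ time with a balanced tree on the distinct characters of $P$.
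\end{proof}

The last application is not an SCER on strings.
Let $A$ be a square matrix with $n$ entries.
Its \emph{two-dimensional suffix} at $(r,c)$ is the largest square with top-left corner $(r,c)$, read as a sequence of L-shaped layers and followed by a terminator (cf.~\cite{Giancarlo}).
The $k$-th layer is the row piece $A[r+k-1][c..c+k-2]$ followed by the column piece $A[r..r+k-1][c+k-1]$.
Layers are ordered lexicographically, and the two-dimensional suffix array sorts these suffixes.
\begin{corollary}\label{cor:2d}
  The two-dimensional suffix array, its inverse and the suffix tree operations can be supported in $\tO(\lg^2 n)$ time with $O(n \lg \sigma)$ bits,
  or in $\tO(\lg^3 n)$ time with $o(n)$ bits in addition to the read-only matrix.
  For child by symbol, the layer is specified by its position in $A$.
\end{corollary}
\begin{proof}
  Treat layers as symbols, and number the entries diagonal by diagonal, each from top left to bottom right.
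  The suffix at entry $i$ has as many layers as there are entries from $i$ to the end of its diagonal, which gives (Q1).
  If two entries start equal squares of side $\ell \ge 2$, their successors start equal squares of side $\ell-1$, which gives (Q2).

  Two layers are compared by one ordinary longest common extension query on the concatenation of the rows and one on the concatenation of the columns.
  Such queries take $O(1)$ time in $O(n \lg \sigma)$ bits~\cite{KK}.
  Alternatively, Lemma~\ref{lem:lce} for exact matching with $\tau = \lceil \lg n \lg\lg n \rceil$ answers them in $\tO(\lg n)$ time and $o(n)$ additional bits.
\end{proof}

\section{Conclusions and future work}
We showed that every suffix tree with missing suffix links can be stored, searched and built in $o(n)$ bits on top of a comparison procedure, with a nearly optimal number of comparisons per access.
Designing a small index for a new SCER thus reduces to comparing encoded characters in small space, and no property of the encoding under prepending is needed.

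Our bounds leave a gap of $(\rho \lg\lg n)^{O(1)}$, whose exponent we did not try to minimize.
The lower bound concerns access by comparisons only, and indexes for particular relations can be faster.
For example, the PalFM-index counts in $O(m)$ time with no additive term.
In view of Theorem~\ref{theo:nofm}, it would be interesting to characterize the SCERs that do have compact FM-type representations.
Another question is whether the SCER-index can be maintained under edits of the text.

\end{document}
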